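\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}[section]

\title{Counting number fields with alternating Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the lower bound for the number of degree $n$ fields with Galois group $A_n$ and discriminant at most $X$, for every $n\ge5$. The exponent we obtain is larger than $1/8$ in every degree. Along a sequence of $X$ tending to infinity we obtain larger exponents still, among them $5/18$ for $A_5$ and $1/4$ for $A_6$.
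\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ and discriminant $D_K$. We call $K$ an \emph{$A_n$-field} if the Galois group of its normal closure acts on the embeddings of $K$ as the alternating group. Hilbert \cite{Hil} showed that there are infinitely many such fields for each $n\ge 3$. How many of them have bounded discriminant? Malle's conjecture \cite{Mal} predicts that the number with $|D_K|\le X$ is $X^{1/2+o(1)}$. The predicted lower bound is known for $n=3$ and $n=4$ (\cite{Coh}, \cite{Bai}). This paper is about the lower bound for $n\ge5$.

\begin{notation}
We write $f\ll g$ if $|f|\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants may depend on $n$, and $X$ is always sufficiently large. Counting fields up to isomorphism, put
$$\cN(n,X)=\#\{K \mid K \text{ is an $A_n$-field},\ |D_K|\le X\}.$$
Define
$$
\theta_n=\begin{cases}\dfrac{n^2+n-2}{8(n^2-2)} & n\text{ even},\\[3mm]
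\dfrac{(n^2-9)(n^2+n-2)}{8(n^2-3)(n^2-n-2)} & n\text{ odd},\end{cases}
\qquad
c_n=\begin{cases}\dfrac{n+2}{8(n-2)} & n\text{ even},\\[3mm]
\dfrac{(n-1)(n+5)}{8(n+1)(n-2)} & n\text{ odd}.\end{cases}
$$
\end{notation}

\begin{theorem}\label{thm:main}
Let $n\ge5$.
\begin{enumerate}
\item We have $\cN(n,X)\gg X^{\theta_n}$, and $\theta_n>1/8$.
\item There is an absolute constant $C$ such that $\cN(n,X)\gg X^{c_n-C(\log n)^2/n^2}$.
\item We have $\displaystyle\limsup_{X\to\infty}\cN(n,X)/X^{c_n}>0$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\ \hline
Best of \cite{PTW}, \cite{LLT} & $0.061$ & $0.050$ & $0.042$ & $0.067$ & $0.034$ & $0.080$\\ \hline
$\theta_n$ & $0.141$ & $0.147$ & $0.147$ & $0.141$ & $0.145$ & $0.138$\\ \hline
$c_n$ & $5/18$ & $1/4$ & $9/40$ & $5/24$ & $1/5$ & $3/16$\\ \hline
\end{tabular}
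\medskip
\caption{Exponents for small $n$, with decimals rounded}
\end{table}

The closest earlier work is that of Landesman, Lemke Oliver and Thorne \cite{LLT}. For $n\ge6$ they obtain the exponents
$$\frac{(n-4)(n^2-4)}{8(n^3-n^2)}\quad(n\text{ even}),\qquad \frac{(n-7)(n+2)}{8n^2}\quad(n\text{ odd}),$$
which approach $1/8$ from below. Before that, Pierce, Turnage-Butterbaugh and Wood \cite{PTW} obtained every exponent smaller than $(1-2/n!)/(4n-4)$. These are the best published bounds known to us. For comparison, the exponent in Theorem \ref{thm:main}(2) is $\frac18+\frac1{2n}+o(\frac1n)$ for even $n$, and $\frac18+\frac5{8n}+o(\frac1n)$ for odd $n$.

\begin{remark}
Theorem \ref{thm:main} does not settle Malle's conjecture in any degree, and our exponents still tend to $1/8$ as $n\to\infty$. Parts (1) and (2) hold for all large $X$. Part (3) gives the exponent $c_n$ only along a sequence of $X$.
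\end{remark}

\subsection{Polynomials with square discriminant}

Lower bounds for $\cN(n,X)$ come from specializing polynomials whose discriminant is identically a square. Scavia, Tschinkel and Zhang \cite{STZ} have recently solved Noether's problem for $A_n$, so the whole variety of such polynomials is rational. For counting, however, one needs many parameters and a small discriminant. Hilbert's families have these features, and they are the ones used in \cite{LLT}.

We keep Hilbert's family in even degree. In odd degree we use the fibers of a rational function with three poles whose derivative is a constant times a square. The underlying identity, of the shape $f'q-fq'=g^2$, is the one studied by Mestre \cite{Mes}. We take $q$ quadratic, and use its discriminant to make that of $f$ a square.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We specialize the parameters in a weighted box, so that the roots have size $O(T)$. In both families, one parameter divides the index of the resulting order in the ring of integers. This makes the field discriminant smaller than the polynomial discriminant by a power of $T$.

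The main difficulty is that many specializations could give the same field. Following Ellenberg and Venkatesh \cite{EV}, we bound their number using the successive minima of the ring of integers. We sharpen this step in two ways. First, we count only the lattice points on the variety swept out by the family, which has dimension about $n/2$. Second, a field with several independent small generators has a very small discriminant. Such fields are rare when $n$ is large, which gives (2). For any $n$, they are rare unless $\cN(n,X)$ is sometimes much larger than $X^{c_n}$, which gives (3).

Section \ref{sec:prelim} collects the tools we need. Section \ref{sec:families} proves a counting theorem for a general family, and Section \ref{sec:proof} applies it to the two families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Successive minima}

Let $K$ be a field of degree $n$. For $\alpha\in K$, put
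$$\|\alpha\|=\max_{\sigma,\tau}|\sigma(\alpha)-\tau(\alpha)|,$$
where $\sigma$ and $\tau$ run over the complex embeddings of $K$. This extends to a norm on $(K\otimes\R)/\R$. Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the successive minima of the lattice $\cO_K/\Z$ for this norm.

If $\alpha\in\cO_K\setminus\Z$, its minimal polynomial has a nonzero integer discriminant, so $\|\alpha\|\ge1$. Hence $\lambda_1\ge1$. After subtracting an integer nearest to $\Tr(\alpha)/n$, all conjugates of $\alpha$ have absolute value at most $2\|\alpha\|$.

We call $K$ \emph{primitive} if its only subfields are $\Q$ and $K$. Every $A_n$-field is primitive.

\begin{notation}
Put $S=2+3+\dots+n=(n^2+n-2)/2$. For $1\le k\le n-1$, put $B_k=2\sum_{i=1}^{n-1}\lceil i/k\rceil$. Thus
$$B_1=n(n-1),\qquad B_2=\lfloor n^2/2\rfloor,\qquad B_k\le n^2/k+2n.$$
\end{notation}

The first lemma is the argument of Schmidt \cite{Sch}.

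\begin{lemma}\label{lem:schmidt}
For $Y\ge1$, there are $O(Y^S)$ primitive fields of degree $n$ with $\lambda_1\le Y$.
\end{lemma}

\begin{proof}
If $\alpha$ attains $\lambda_1$, then $n\alpha-\Tr(\alpha)$ is an integral generator of $K$. It has trace zero and its conjugates are $O(Y)$. There are $O(Y^{2+\dots+n})$ possibilities for its minimal polynomial.
\end{proof}

We will use the following analogue of Kneser's theorem. Here $UW$ denotes the span of all products of an element of $U$ with an element of $W$.

\begin{theorem}[\cite{HLX}]\label{thm:kneser}
Let $U$ and $W$ be nonzero $\Q$-subspaces of a number field $K$, and let $H$ be the subfield $\{x\in K\mid xUW\subset UW\}$. Then $\dim UW\ge\dim U+\dim W-\dim H$.
\end{theorem}

Results of this kind were applied to successive minima by Vemulapalli \cite{Vem}. We need one simple consequence.

\begin{lemma}\label{lem:smalldisc}
If $K$ is primitive, then $|D_K|\ll\lambda_k^{B_k}$ for $1\le k\le n-1$.
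\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_k\in\cO_K$, with all conjugates $O(\lambda_k)$, such that $1,e_1,\dots,e_k$ span a space $W$ of dimension $k+1$. If $W^j\ne K$, then its stabilizer is a proper subfield of $K$, and so is $\Q$. Theorem \ref{thm:kneser} and induction give $\dim W^j\ge\min(n,jk+1)$.

Therefore $K$ has a basis $\omega_0,\dots,\omega_{n-1}$ in which $\omega_i$ is a monomial in $e_1,\dots,e_k$ of degree at most $\lceil i/k\rceil$. These elements are integral, so $|D_K|\le|\det(\sigma(\omega_i))|^2\ll\lambda_k^{B_k}$.
\end{proof}

For large $n$ we combine this with an upper bound of Lemke Oliver and Thorne.

\begin{theorem}[\cite{LT}]\label{thm:LT}
There is an absolute constant $C_1>0$ such that, for $n\ge6$, there are $O(X^{C_1(\log n)^2})$ fields of degree $n$ with $|D_K|\le X$.
\end{theorem}

\subsection{The index of an order}

The next lemma is standard. Its divisibility conditions also underlie the sieve in \cite{BSW}.

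\begin{lemma}\label{lem:index}
Let $f=x^n+a_1x^{n-1}+\dots+a_n\in\Z[x]$ be irreducible, with $n\ge2$, and let $K=\Q[x]/(f)$. If $u$ is a positive integer with $u\mid a_{n-1}$ and $u^2\mid a_n$, then $|D_K|\le|\disc f|/u^2$.
\end{lemma}

\begin{proof}
Let $\alpha\in K$ be a root of $f$, and put
$$\gamma=\frac{a_n}{u\alpha}=-\frac{\alpha^{n-1}+a_1\alpha^{n-2}+\dots+a_{n-1}}{u}.$$
With $a_0=1$, the equation $f(\alpha)=0$ becomes
$$\gamma^n+\sum_{j=1}^n\frac{a_{n-j}\,a_n^{j-1}}{u^j}\,\gamma^{n-j}=0.$$
The coefficients are integers, so $\gamma\in\cO_K$. Its class in $\cO_K/\Z[\alpha]$ has order $u$. The lemma follows from $\disc f=[\cO_K:\Z[\alpha]]^2D_K$.
\end{proof}

\subsection{Monodromy and specialization}

A rational function $\varphi\in\C(x)$ of degree $n$ is determined, up to precomposition with a M\"obius transformation, by its branch points and its monodromy. So, up to this equivalence, only finitely many such functions are branched over a given finite set.

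\begin{lemma}\label{lem:monodromy}
Let $\varphi\in\C(x)$ have degree $n\ge 3$. Suppose that over each finite branch point there is exactly one ramification point, of index $2$ or $3$. Then the monodromy group of $\varphi$ contains $A_n$.
\end{lemma}

\begin{proof}
The group is transitive and is generated by the loops around the finite branch points. Each of these moves at most three points, so it preserves every block of any block system whose blocks have size at least two. Hence the group is primitive. By Jordan's theorem, a primitive group containing a transposition or a $3$-cycle contains $A_n$.
\end{proof}

We use Hilbert's irreducibility theorem in the following form.

\begin{theorem}[see {\cite[Chapter 3]{Ser}}]\label{thm:HIT}
Let $f\in\Q[s_1,\dots,s_m][x]$ be monic and separable, with Galois group $G$ over $\Q(s_1,\dots,s_m)$. For every $\epsilon>0$ there is a positive integer $Q$ with the following property. The points of $\Z^m$ at which $f$ fails to specialize to a separable polynomial with group $G$ lie in at most $\epsilon Q^m$ classes modulo $Q$.
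\end{theorem}

In particular, these points have density zero in any family of boxes all of whose side lengths tend to infinity.

\subsection{Counting lattice points on a variety}

By the degree of a closed subset of affine space we mean the sum of the degrees of its components.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice in a real normed space of dimension $N$, with successive minima $\lambda_1\le\dots\le\lambda_N$. Let $Z\subset\Lambda\otimes\C$ be Zariski closed, of dimension at most $m\le N$. Then
$$\#\{v\in\Lambda\cap Z\mid\|v\|\le T\}\ll\prod_{i=1}^m\max(1,T/\lambda_i),$$
with a constant depending only on $N$ and $\deg Z$.
\end{lemma}

\begin{proof}
In a reduced basis of $\Lambda$, the coordinates of $v$ satisfy $|z_i|\ll\|v\|/\lambda_i$ (see \cite{Cas}). So it suffices to show that, for $L_1\ge\dots\ge L_N\ge1$, the set $Z$ has $O(L_1\cdots L_m)$ integer points with $|z_i|\le L_i$ for all $i$.

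This is clear if $m=0$ or $m=N$. Otherwise we use induction on $N$, and we may assume that $Z$ is irreducible. If $z_N$ is constant on $Z$, we discard that coordinate. If not, each of the $O(L_N)$ slices on which $z_N$ is a given integer has dimension at most $m-1$ and degree at most $\deg Z$. Together the slices contain $O(L_NL_1\cdots L_{m-1})$ points, and $L_N\le L_m$.
\end{proof}

\section{Counting number fields in families}\label{sec:families}

Let $n\ge5$ and $2\le m\le n-1$. Give the variables $t=(t_1,\dots,t_m)$ positive integer weights $w_1,\dots,w_m$, with $w_1=1$, and write $\rho\cdot t=(\rho^{w_1}t_1,\dots,\rho^{w_m}t_m)$. Consider a family
$$f_t(x)=x^n+a_1(t)x^{n-1}+\dots+a_n(t),$$
where $a_j\in\Q[t]$ is homogeneous of weight $j$. The roots of $f_{\rho\cdot t}$ are $\rho$ times those of $f_t$. Put $V=\{f_t\mid t\in\C^m\}$.

\begin{definition}
The family is \emph{admissible} if it satisfies the following conditions.
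\begin{enumerate}
\item[(a)] We have $f_t=x^n$ only for $t=0$.
\item[(b)] The Galois group of $f_t$ over $\Q(t)$ is $A_n$.
\item[(c)] There is an $f\in V$ such that $f(x+z)\in V$ for only finitely many $z\in\C$.
\item[(d)] For one of the variables, which we denote by $u$, the quotients $a_{n-1}/u$ and $a_n/u^2$ lie in $\Q[t]$ and have integer constant terms.
\end{enumerate}
If $u$ has weight $w$, we put
$$A=w_1+\dots+w_m,\qquad B=n(n-1)-2w.$$
\end{definition}

In this section, implied constants may depend on the family.

\begin{theorem}\label{thm:families}
Suppose that there is an admissible family with $A>m$.
\begin{enumerate}
\item We have $\cN(n,X)\gg X^{\theta}$, where $\theta=\dfrac{(A-m)S}{(S-m)B}$.
\item Suppose that there are $O(X^e)$ fields of degree $n$ with $|D_K|\le X$, and that $m+eB_k<A$ for some $1\le k\le n-1$. Then $\cN(n,X)\gg X^{(A-k+1)/B}$.
\item Suppose that
\begin{equation}\label{eq:condition}
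m\left(1-\frac{B_2}{B_1}\right)<A\left(1-\frac{B_2}{B}\right).
\end{equation}
Then $\limsup_{X\to\infty}\cN(n,X)/X^{A/B}>0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:families}}

We first choose a set $\cS(T)$ of specializations and bound the discriminants of the fields they define (Lemma \ref{lem:size}). We then bound the fibers of the map from $\cS(T)$ to the set of fields (Lemmas \ref{lem:lines} and \ref{lem:fibers}). The three parts of the theorem come from three ways of discarding the fields with large fibers.

\medskip
\textbf{The specializations.} By homogeneity and (a), the morphism $t\mapsto f_t$ is finite. So its fibers have bounded size, and $V$ is a closed subvariety of dimension $m$ in the space of monic polynomials.

Substitute $f_t(x+z)$ into a finite set of equations for $V$. This gives polynomials in $z$ whose coefficients are polynomials in $t$. Let $E\subset\C^m$ be the closed set on which all these coefficients vanish. By (c), $E\ne\C^m$. For $t\notin E$, there are only $O(1)$ values of $z$ with $f_t(x+z)\in V$.

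By (d), we can fix a positive integer $M$ such that $a_1,\dots,a_n$, $a_{n-1}/u$ and $a_n/u^2$ take integer values on $M\Z^m$. For large $T$, let $\cS(T)$ be the set of $t=(Ms_1,\dots,Ms_m)$, with $s_i\in\Z$, such that
\begin{itemize}
\item $T^{w_i}\le s_i\le2T^{w_i}$ for each $i$,
\item $\gcd(s_1,s_2)=1$,
\item $t\notin E$, and
\item $K_t=\Q[x]/(f_t)$ is an $A_n$-field.
\end{itemize}

\begin{lemma}\label{lem:size}
We have $|\cS(T)|\asymp T^A$, and $|D_{K_t}|\ll T^B$ for all $t\in\cS(T)$.
\end{lemma}

\begin{proof}
The first two conditions define a set of size $\asymp T^A$. The third removes $o(T^A)$ points, since $E$ lies in a hypersurface. So does the fourth, by (b) and Theorem \ref{thm:HIT}. The discriminant of $f_t$ is homogeneous of weight $n(n-1)$, and $u\ge T^w$. Lemma \ref{lem:index} now gives the bound on $D_{K_t}$.
\end{proof}

\textbf{The fibers.} For a field $K$, let $r(K)$ be the number of $t\in\cS(T)$ with $K_t\cong K$. For each such $t$, choose a root $\alpha_t\in\cO_K$ of $f_t$. Since $a_j(t)\ll T^j$, there is a constant $C_0\ge1$ such that $\|\alpha_t\|\le C_0T$.

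\begin{lemma}\label{lem:lines}
A one-dimensional subspace of $K/\Q$ contains the class of $\alpha_t$ for only $O(1)$ values of $t\in\cS(T)$.
\end{lemma}

\begin{proof}
Each orbit of $\Q^\times$ contains at most one point of $\cS(T)$. Indeed, suppose that $t$ and $\rho\cdot t$ both lie in $\cS(T)$. Then $\rho>0$, since $w_1=1$. A prime dividing the numerator or the denominator of $\rho$ would violate the coprimality condition for one of the two points. Thus $\rho=1$.

Now fix $t$, and suppose that $\alpha_{t'}$ lies on the same line as $\alpha_t$. Then $\alpha_{t'}=\rho(\alpha_t-z)$ for some $\rho\in\Q^\times$ and $z\in\Q$, so
$$f_{\rho^{-1}\cdot t'}(x)=f_t(x+z).$$
Since $t\notin E$, there are $O(1)$ possibilities for $z$. Each leaves $O(1)$ possibilities for $\rho^{-1}\cdot t'$. By the first paragraph, each of these determines $t'$.
\end{proof}

\begin{lemma}\label{lem:fibers}
Suppose that $r(K)>0$. Then
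$$r(K)\ll\prod_{i=1}^m\max(1,T/\lambda_i)\ll(T/\lambda_1)^m.$$
If $\lambda_2>C_0T$, then $r(K)\ll1$.
\end{lemma}

\begin{proof}
The ordered tuples of roots of the polynomials in $V$ form a closed subset of $\C^n$ of dimension $m$. Let $Z$ be the closure of its image in $\C^n/\C(1,\dots,1)$. It has dimension at most $m$, and it does not depend on $K$.

The embeddings of $K$ identify this quotient linearly with $(\cO_K/\Z)\otimes\C$, and the class of each $\alpha_t$ lies in $Z$. By Lemma \ref{lem:lines}, each class occurs $O(1)$ times. So Lemma \ref{lem:lattice} gives the first bound. The second follows because $\lambda_1\le C_0T$.

If $\lambda_2>C_0T$, then all the classes lie on one line, and Lemma \ref{lem:lines} gives $r(K)\ll1$.
\end{proof}

\textbf{The three bounds.} Given $X$, choose $T\asymp X^{1/B}$ such that $|D_{K_t}|\le X$ for all $t\in\cS(T)$. By Lemma \ref{lem:size} this is possible, and
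\begin{equation}\label{eq:total}
\sum_K r(K)\asymp T^A.
\end{equation}
In the sums below, $Y$ runs over the powers $1,2,4,\dots$ of $2$.

\begin{proof}[Proof of (1)]
Let $Y_0=\epsilon T^{(A-m)/(S-m)}$, where $\epsilon>0$. By Lemmas \ref{lem:schmidt} and \ref{lem:fibers}, the contribution to \eqref{eq:total} of the fields with $\lambda_1\le Y_0$ is
$$\ll\sum_{Y\le Y_0}Y^S(T/Y)^m\ll T^mY_0^{S-m}=\epsilon^{S-m}T^A.$$
Fix $\epsilon$ so small that this is at most half of the total. Every other field has $r(K)\ll(T/Y_0)^m$. Therefore
\[\cN(n,X)\gg T^{A-m}Y_0^m\gg T^{(A-m)S/(S-m)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of (2)]
By Lemma \ref{lem:smalldisc}, an $A_n$-field with $\lambda_k\le C_0T$ has $|D_K|\ll T^{B_k}$. There are $O(T^{eB_k})$ such fields, and each has $r(K)\ll T^m$. So they contribute $o(T^A)$ to \eqref{eq:total}. For every other field, Lemma \ref{lem:fibers} gives $r(K)\ll T^{k-1}$. Therefore $\cN(n,X)\gg T^{A-k+1}$.
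\end{proof}

\begin{proof}[Proof of (3)]
Put $c=A/B$. If $\cN(n,X)/X^c$ is unbounded, there is nothing to prove. So assume that $\cN(n,X')\ll (X')^c$ for all $X'\ge1$.

Consider the $A_n$-fields with $\lambda_2\le C_0T$ and $Y\le\lambda_1<2Y$. By Lemma \ref{lem:smalldisc}, they satisfy $|D_K|\ll\min(Y^{B_1},T^{B_2})$. Hence the contribution to \eqref{eq:total} of all the fields with $\lambda_2\le C_0T$ is
$$\ll\sum_Y(T/Y)^m\min(Y^{B_1},T^{B_2})^c.$$
Since $cB_1>A>m$, the terms increase geometrically up to $Y=T^{B_2/B_1}$, and they decrease geometrically after that. The sum is therefore
$$\ll T^{m(1-B_2/B_1)+cB_2},$$
which is $o(T^A)$ by \eqref{eq:condition}. Every other field has $r(K)\ll1$, by Lemma \ref{lem:fibers}. Thus $\cN(n,X)\gg T^A\asymp X^c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now give an admissible family in each degree $n\ge5$.

\subsection{The case of even $n$}

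Let $n=2m$, with $m\ge3$. Take parameters $b_1,\dots,b_{m-1},u$, of weights $1,\dots,m-1,m$. Following Hilbert, put
$$g=x^{m-1}+b_1x^{m-2}+\dots+b_{m-1},\qquad \varphi_b(x)=n\int_0^xy\,g(y)^2\,dy,\qquad f=\varphi_b+(-1)^mu^2.$$

\begin{proposition}\label{prop:even}
This family is admissible.
\end{proposition}

\begin{proof}
If $f=x^n$, then $u=0$ and $g=x^{m-1}$. This gives (a). If $f(x+z)$ belongs to the family, then $f'(z)=0$. This gives (c). Condition (d) holds because $a_{n-1}=0$ and $a_n=(-1)^mu^2$.

It remains to prove (b). With $\alpha$ running over the roots of $f$, we have
$$\disc f=(-1)^m\prod_\alpha f'(\alpha)=n^nu^2\Big(\prod_\alpha g(\alpha)\Big)^2.$$
This is a square, so the Galois group is contained in $A_n$.

Consider the morphism $\C^{m-1}\to\C^{m-1}$ that sends $b$ to the coefficients of $\prod_{\xi}(y-\varphi_b(\xi))$, where $\xi$ runs over the roots of $g$ with multiplicity. Its value determines the branch points of $\varphi_b$.

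Suppose that $\varphi_{b'}=\varphi_b\circ\mu$ for a M\"obius transformation $\mu$. Then $\mu$ fixes $\infty$. It also fixes $0$, which is the only zero of odd order of either derivative. Since both polynomials are monic, $\mu(x)=\zeta x$ with $\zeta^n=1$. It follows that the morphism has finite fibers, and so it is dominant.

We can therefore choose $b$ such that the $m-1$ values $\varphi_b(\xi)$ are distinct and nonzero. By Lemma \ref{lem:monodromy}, the Galois group of $\varphi_b(x)-y$ over $\C(y)$ contains $A_n$. It still does after the quadratic extension $y=(-1)^{m+1}u^2$, since $A_n$ has no subgroup of index two. Thus a separable specialization of $f$ has a group containing $A_n$, and hence so does $f$.
\end{proof}

\subsection{The case of odd $n$}

Let $n=2m-1$, with $m\ge3$, and let $\kappa=(-1)^m(n-2)$. Take parameters $b_1,\dots,b_{m-2},u,v$, where $b_j$ has weight $j$, $u$ has weight $1$, and $v$ has weight $n-2$. Put
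$$q=x^2-\kappa u^2,\qquad h=x^{m-2}+b_1x^{m-3}+\dots+b_{m-2}.$$
The operator $2x\frac{d}{dx}-1$ multiplies $x^j$ by $2j-1$. So there is a unique polynomial $g$ such that
\begin{equation}\label{eq:g}
2xg'-g=n\,qh,
\end{equation}
and $g$ is monic of degree $m$.

\begin{lemma}\label{lem:oddfamily}
There is a family $f=\sum_{j=0}^np_jx^j$, with $p_n=1$ and $p_2=v$, such that
\begin{equation}\label{eq:wronskian}
f'q-fq'=(n-2)g^2.
\end{equation}
Each $p_j$ is a polynomial over $\Q$ in the parameters, homogeneous of weight $n-j$. Both $p_0$ and $p_1$ are divisible by $u^2$.
\end{lemma}

\begin{proof}
We work over the field of rational functions in the parameters. Let $\beta$ be either root of $q$. The residue of $g^2/q^2$ at $\beta$ is
$$\frac{d}{dx}\left(\frac{g(x)}{x+\beta}\right)^2\bigg|_{x=\beta}=\frac{g(\beta)\,\big(2\beta g'(\beta)-g(\beta)\big)}{4\beta^3},$$
which vanishes by \eqref{eq:g}. Hence $(n-2)g^2/q^2$ has an antiderivative of the form $f/q$, with $f$ monic of degree $n$. Adding a multiple of $q$ to $f$, we may arrange that $p_2=v$.

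Write $g^2=\sum G_jx^j$, and put $p_j=0$ for $j>n$. Comparing the coefficients of $x^{j+1}$ in \eqref{eq:wronskian} gives
$$(j-2)p_j=(j+2)\kappa u^2p_{j+2}+(n-2)G_{j+1}.$$
Using this for $j\ne2$, in decreasing order, shows that each $p_j$ is a polynomial of weight $n-j$.

By \eqref{eq:g}, the coefficients of $1$ and $x$ in $g$ are divisible by $u^2$. Hence so are $G_1$ and $G_2$. The cases $j=0,1$ of the recursion now give the last assertion.
\end{proof}

\begin{proposition}\label{prop:odd}
The family in Lemma \ref{lem:oddfamily} is admissible.
\end{proposition}

\begin{proof}
Condition (d) follows from the lemma, since $p_1/u$ and $p_0/u^2$ have positive weight.

For (a), suppose that $f=x^n$. By \eqref{eq:wronskian}, the polynomial $x^{n-1}\big((n-2)x^2-n\kappa u^2\big)$ is a square in $\C[x]$. This forces $u=0$. Then $g=x^m$, $h=x^{m-2}$ and $v=0$.

For (c), take $f=x^n-x^2$. This is the member of the family with $v=-1$ and all other parameters zero. Suppose that $f(x+z)$ belongs to the family. Translating \eqref{eq:wronskian} back, we find a polynomial $Q=x^2+px+r$, with $p=-2z$, such that
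$$f'Q-fQ'=(n-2)x^{n+1}+(n-1)px^n+nrx^{n-1}-px^2-2rx$$
is a square. Its order of vanishing at $0$ is even, so $r=0$. Then
$$R=(n-2)x^{n-1}+(n-1)px^{n-2}-p$$
is a square, and $R'=(n-1)(n-2)x^{n-3}(x+p)$. If $p\ne0$, the only possible multiple root of $R$ is $-p$, with multiplicity two. This is impossible for a square of degree $n-1\ge4$. So $p=0$, and $z=0$.

We turn to (b). Let $U\subset\C^m$ be the open set on which $u\ne0$ and $g$ is coprime to $q$. It is nonempty, since $h=x^{m-2}$ gives $g=x^{m-2}\big(x^2-\frac{n}{n-4}\kappa u^2\big)$. Evaluating \eqref{eq:wronskian} at the roots $\pm\beta$ of $q$ gives $f(\pm\beta)=\mp(n-2)g(\pm\beta)^2/(2\beta)$. In particular, $f$ is coprime to $q$ on $U$.

With $\alpha$ running over the roots of $f$, we obtain
$$\prod_\alpha q(\alpha)=f(\beta)f(-\beta)=-\frac{(n-2)^2\big(g(\beta)g(-\beta)\big)^2}{4\kappa u^2}.$$
Equation \eqref{eq:wronskian} also gives $f'(\alpha)=(n-2)g(\alpha)^2/q(\alpha)$. Therefore
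$$\disc f=(-1)^{m-1}\prod_\alpha f'(\alpha)=(-1)^m\kappa\,(n-2)^{n-2}\left(\frac{2u\prod_\alpha g(\alpha)}{g(\beta)g(-\beta)}\right)^2.$$
The constant in front is $(n-2)^{n-1}$, and the expression in parentheses is a rational function over $\Q$ of the parameters. So the discriminant is a square, and the Galois group is contained in $A_n$.

For $t\in U$, put $\varphi_t=f/q$. This function has degree $n$. It has a pole of order $n-2\ge3$ at $\infty$ and simple poles at $\pm\beta$, and its derivative is $(n-2)g^2/q^2$. Consider the morphism $U\to\C^m$ that sends $t$ to the coefficients of $\prod_\xi(y-\varphi_t(\xi))$, where $\xi$ runs over the roots of $g$ with multiplicity. Its value determines the branch points of $\varphi_t$.

Suppose that $\varphi_{t'}=\varphi_t\circ\mu$. Then $\mu$ fixes $\infty$, so it is affine. It also fixes $0$, the midpoint of the simple poles. Comparing leading terms gives $\mu(x)=\zeta x$ with $\zeta^{n-2}=1$. Moreover, $\varphi_t$ determines $t$ up to the sign of $u$. So the morphism has finite fibers, and it is dominant.

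Choose $t\in U$ such that the $m$ values $\varphi_t(\xi)$ are distinct. By Lemma \ref{lem:monodromy}, the Galois group of $f-yq$ over $\C(y)$ contains $A_n$. This polynomial is the specialization of the family in which $v$ is replaced by $v-y$. This proves (b).
\end{proof}

\subsection{Counting results}

Table \ref{table:invariants} lists the invariants of the two families. In both cases $A>m$, so Theorem \ref{thm:families} applies.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & $m$ & $A$ & $B$ & $A-m$ & $S-m$ & $B_2$\\ \hline
even & $n/2$ & $n(n+2)/8$ & $n(n-2)$ & $n(n-2)/8$ & $(n^2-2)/2$ & $n^2/2$\\ \hline
odd & $(n+1)/2$ & $(n-1)(n+5)/8$ & $(n+1)(n-2)$ & $(n^2-9)/8$ & $(n^2-3)/2$ & $(n^2-1)/2$\\ \hline
\end{tabular}
\medskip
\caption{Invariants of the two families}
\label{table:invariants}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
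The table gives $(A-m)S/((S-m)B)=\theta_n$ and $A/B=c_n$.

The bound in (1) is Theorem \ref{thm:families}(1). The inequality $\theta_n>1/8$ is clear for even $n$. For odd $n$ it is equivalent to $n^3-3n^2-6n+6>0$, which holds for $n\ge5$.

For (2), take $e=C_1(\log n)^2$ as in Theorem \ref{thm:LT}, and take $k=\lceil16e\rceil$. If $n$ exceeds an absolute constant, then $k\le n-1$ and
$$m+eB_k\le n+\frac{n^2}{16}+2en<\frac{n^2}{8}\le A.$$
Theorem \ref{thm:families}(2) gives the exponent $c_n-(k-1)/B$, which has the required form. The finitely many remaining $n$ are covered by (1), once $C$ is large enough.

For (3), we check \eqref{eq:condition}. It is equivalent to
\begin{align*}
4(n-2)^2&<(n-4)(n-1)(n+2) &&\text{for even } n,\\
4(n+1)(n-2)&<(n-3)\,n\,(n+5) &&\text{for odd } n.
\end{align*}
For $n=6$ and $n=5$ these read $64<80$ and $72<100$. For larger $n$, the first factor on the right is at least $4$, and the inequalities are immediate. So Theorem \ref{thm:families}(3) completes the proof.
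\end{proof}

\section{Open questions}

The first question is whether $\cN(n,X)\gg X^{c_n}$ for all large $X$. By Lemmas \ref{lem:smalldisc} and \ref{lem:fibers}, it would be enough to show that $|D_{K_t}|\ge T^{B_2+\epsilon}$ for a positive proportion of $t\in\cS(T)$. For the family of all monic polynomials, lower bounds of this kind follow from the squarefree sieve of Bhargava, Shankar and Wang \cite{BSW}, who use it to distinguish the fields generated. We do not know such a sieve for the families above.

A second question is whether one can obtain an exponent $1/8+\delta$, with $\delta>0$ independent of $n$. Both of our families have $A\sim n^2/8$ and $B\sim n^2$, because almost all of their parameters are coefficients of a polynomial of degree about $n/2$. No improvement in the bounds on the fibers can change this ratio, so new families would be needed.

\end{document}
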